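# Reverse juggling is a Metropolis sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer and Linusson found the stationary distribution of the infinite multispecies reverse juggling chain. We give a short, self-contained proof of their theorem. One step of the chain is a right-to-left sweep of random adjacent swaps, and each swap satisfies detailed balance because it changes a single factor of the weight. The same proof allows the bumping probabilities to depend on the label of the moving ball, which answers two of their open problems.

## 1. The theorem

Fix positive integers $b_1,\dots,b_T$ with sum $b$. There are $b_a$ balls with label $a$, and hence $B_a=b_1+\dots+b_{a-1}$ balls with label less than $a$. A state $(\tau,\mathbf n)$ places the balls on sites $1\le n_1<\dots<n_b$, with label $\tau_k$ at site $n_k$. Put $n_0=0$.

The parameters are:

- a probability vector $(x_0,\dots,x_b)$, with partial sums $z_k=x_0+\dots+x_k$;
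- *non-bump probabilities* $\alpha_{a,r}\in[0,1]$, for $2\le a\le T$ and $1\le r\le B_a$.

One step of the chain, whose kernel we call $P$, goes as follows.

1. Choose $j$ with probability $x_j$. If $j\ge1$, the $j$th ball from the left leaves its site and travels left.
2. A travelling ball with label $a$ passes all empty sites and all balls with label at least $a$. When it meets the $r$th ball from the right among those with label less than $a$, it passes with probability $\alpha_{a,r}$. Otherwise it *bumps* that ball: it takes its site, and the bumped ball travels on. The ball that reaches site $0$ stops there.
3. Shift everything one site to the right. (If $j=0$, nothing else happens.)

The chain of Ayyer and Linusson [AL, §5] is the case $\alpha_{a,r}=\alpha_r\in(0,1)$.

The *code* of the $i$th letter of a word $w$ is
$$c_i(w)=\#\{k>i: w_k<w_i\}.$$
Empty products and $0^0$ equal $1$.

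**Theorem.** *Suppose $x_b>0$. Then*
$$
\pi(\tau,\mathbf n)=\frac1Z\,\prod_{i=1}^b\bigl(\alpha_{\tau_i,1}\cdots\alpha_{\tau_i,c_i(\tau)}\bigr)\,\prod_{k=1}^b z_{k-1}^{\,n_k-n_{k-1}-1}\tag{1}
$$
*is a stationary probability distribution of $P$, where*
$$
Z=\prod_{k=0}^{b-1}\frac1{1-z_k}\;\prod_{a=2}^T\Biggl(\sum_{b_a\ge m_1\ge\dots\ge m_{B_a}\ge0}\alpha_{a,1}^{m_1}\cdots\alpha_{a,B_a}^{m_{B_a}}\Biggr).\tag{2}
$$
*If all $\alpha_{a,r}<1$, then $\pi$ is the only stationary distribution, and the chain converges to it from every initial state. If moreover $x_0>0$ and all $\alpha_{a,r}>0$, the chain is irreducible, aperiodic and positive recurrent.*

For $\alpha_{a,r}=\alpha_r$ this is the main result of [AL], Theorem 5.2, together with its normalisation (Theorems 4.11 and 5.4) and ergodicity (Proposition 5.1). Irreducibility does require $x_0>0$, since otherwise site $1$ is occupied after every step.

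### Previous work

Knutson [K] introduced the chain and found its stationary distribution in the one-parameter case $\alpha_{a,r}=1/q$, $z_k=q^{k-b}$, which comes from random matrices over $\mathbb F_q$. He treats an empty site as a label $\infty$, and we borrow this idea. In [K, §5] he also splits a step into nearest-neighbour moves on an enlarged state space, but does not use this to prove stationarity.

The only proof I know for general $x_j$ and $\alpha_r$ is that of [AL]. It verifies the master equation in three stages:

1. The case $T=1$ is handled by grouping the predecessors of a state and telescoping geometric sums.
2. A finite chain on the words $\tau$ is handled by a simultaneous induction on two refined identities. These classify incoming bumping paths by their starting point and last jump (Lemmas 4.7 and 4.8).
3. The two computations are combined.

The principle we use instead is standard: a product of Metropolis kernels preserves their common reversible measure. Diaconis and Ram [DR] studied such *systematic scans* for the Mallows weight $\alpha^{\operatorname{inv}(\tau)}$, where the kernels are Hecke algebra generators. See also [B, §2.3], [AW, Lemma 2.1] and the $q$-random-to-top shuffle in [ABGS]. That argument covers the finite chain when all the $\alpha_r$ are equal.

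### What is new

We show that the general chain, with its empty sites and all its parameters, is itself a Metropolis scan. This rests on two observations.

- Detailed balance survives when the swap probability depends on the label and the code of the larger letter.
- An arbitrary distribution $(x_j)$ is just a list of non-bump probabilities for the label $\infty$.

The three stages above are then replaced by one identity between two words, equation (4) below. We never enumerate the predecessors of a state. The extension to label-dependent $\alpha_{a,r}$ is also new, and costs nothing. The routine arguments for normalisation and uniqueness are close to those of [AL], and are included in full.

## 2. Proof

Write a state as an infinite word $w=w_1w_2\cdots$ in which each empty site carries the letter $\infty$, called a *hole*. Since $0\le z_0\le\dots\le z_b=1$, we can choose $\alpha_{\infty,r}\in[0,1]$ with $z_{b-r}=\alpha_{\infty,r}\,z_{b-r+1}$ for $1\le r\le b$. Then
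$$
\alpha_{\infty,1}\cdots\alpha_{\infty,c}=z_{b-c}\qquad(0\le c\le b).\tag{3}
$$
Define
$$
W(w)=\prod_{i\ge1}\alpha_{w_i,1}\cdots\alpha_{w_i,c_i(w)}.
$$
A ball has the same code in $w$ as in $\tau$. By (3), a hole with $k$ balls to its left contributes $z_k$; in particular, the holes after the last ball contribute $1$. So $W$ is the right side of (1) without the factor $1/Z$.

Let $K_i$ be the Markov kernel that swaps the letters at sites $i$ and $i+1$ with probability
$$
\begin{cases}
1&\text{if } w_i\ge w_{i+1},\\
\alpha_{w_{i+1},\,c_{i+1}(w)+1}&\text{if } w_i<w_{i+1},
\end{cases}
$$
and otherwise does nothing. Measures are row vectors, so the leftmost kernel in a product acts first.

**Lemma 1.** $WK_i=W$.

*Proof.* Words with $w_i=w_{i+1}$ are fixed. The other words fall into pairs $u,v$ that differ by the swap, say with $u_i<u_{i+1}$. Going from $u$ to $v$ raises the code of the larger swapped letter by one, and every other letter keeps its code. So $W$ gains exactly one factor, namely $K_i(u,v)$. Since $K_i(v,u)=1$,
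$$
W(u)K_i(u,v)=W(v)=W(v)K_i(v,u).\tag{4}
$$
Thus $u$ and $v$ send each other equal mass. ∎

**Lemma 2.** *If $w$ has no ball beyond site $N$, then $P(w,\cdot)=(K_NK_{N-1}\cdots K_1)(w,\cdot)$.*

*Proof.* Just before $K_i$ acts, call the letter at site $i+1$ the *traveller*. If the swap is made, the traveller passes $w_i$ and travels on. If not, it bumps $w_i$, which becomes the traveller. Either way, the letter left behind ends at site $i+1$, and the last traveller ends at site $1$. This accounts for the shift in rule 3.

The first traveller is the hole at site $N+1$. It passes every hole it meets, and by (3) it gets past the last $c$ balls with probability $z_{b-c}$. So it passes all the balls with probability $z_0=x_0$, and it replaces the $j$th ball from the left with probability $z_j-z_{j-1}=x_j$. This is rule 1.

After that, a traveller with label $a$ passes every letter $\ge a$. When it meets the $r$th smaller letter from the right, its own code is $r-1$, so it passes with probability $\alpha_{a,r}$. This is rule 2. ∎

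**Normalisation.** The gaps $n_k-n_{k-1}-1$ range freely over the nonnegative integers, and $z_{k-1}\le1-x_b<1$. Summing over them gives the first product in (2).

Let $m_{a,r}$ be the number of letters $a$ in $\tau$ with code at least $r$. The factor of $W$ depending on $\tau$ is $\prod_{a,r}\alpha_{a,r}^{m_{a,r}}$. Build $\tau$ by inserting the $2$s among the $1$s, then inserting the $3$s, and so on. The ways of inserting the letters $a$ correspond bijectively to the sequences $b_a\ge m_{a,1}\ge\dots\ge m_{a,B_a}\ge0$, and later insertions do not change these numbers. This gives the second product in (2). Hence $\pi=W/Z$ is a probability distribution.

**Stationarity.** By Lemma 1, for every state $v$ and every $N$,
$$
\sum_w\pi(w)\,(K_N\cdots K_1)(w,v)=\pi(v).
$$
The term indexed by $w$ is at most $\pi(w)$, and by Lemma 2 it equals $\pi(w)P(w,v)$ for all large $N$. Dominated convergence gives $\pi P=\pi$.

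**Uniqueness and convergence.** Assume $\alpha_{a,r}<1$ for all ball labels $a$. Call a step *greedy* if $j=b$ and every possible bump occurs. Each bump lowers the travelling label, so from any state a step is greedy with probability at least
$$\delta=x_b\prod_{a=2}^T\prod_{r=1}^{B_a}(1-\alpha_{a,r})>0.$$

A greedy step is a pass of bubble sort: the traveller always has the smallest label met so far. Let $\lambda_1\le\dots\le\lambda_b$ be the labels. If $0\le k<b$ and the word begins with $\lambda_1\cdots\lambda_k$, the traveller reaches this prefix with label $\lambda_{k+1}$, and the new word begins with $\lambda_1\cdots\lambda_{k+1}$. So $b$ greedy steps lead from every state to $w^\circ=\lambda_1\cdots\lambda_b\,\infty\,\infty\cdots$.

Therefore $P^b(w,w^\circ)\ge\delta^b$ for all $w$, so $P^b$ contracts total variation distance by the factor $1-\delta^b$ (Doeblin's argument). For every initial distribution $\mu$,
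$$
\|\mu P^t-\pi\|_{\mathrm{TV}}\le(1-\delta^b)^{\lfloor t/b\rfloor}.
$$
This proves uniqueness and convergence. If also $x_0>0$ and all $\alpha_{a,r}>0$, then $P^t(w,v)\to\pi(v)>0$ for all $w,v$. The chain is then irreducible, aperiodic and positive recurrent. The theorem is proved. ∎

## 3. Consequences

Nothing in this section is needed for the proof above.

**The finite multispecies chain.** The chain of [AL, §4] acts on the words $\tau$, with no holes, and the $j$th ball starts to travel with probability $s_j$. By the first and last paragraphs of the proof of Lemma 2, its kernel is
$$
\sum_{j=1}^b s_j\,K_{j-1}\cdots K_1.\tag{5}
$$
For example, when $\alpha_{a,r}=\alpha_r$, the kernel $K_2K_1$ sends $123$ to $123,\ 132,\ 213,\ 312$ with probabilities
$$(1-\alpha_1)^2,\qquad \alpha_1(1-\alpha_2),\qquad \alpha_1(1-\alpha_1),\qquad \alpha_1\alpha_2,$$
in agreement with [AL, Example 4.2].

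Lemma 1 holds verbatim for finite words, so (5) preserves $W(\tau)$. If $s_b>0$ and all $\alpha_{a,r}<1$, greedy steps give uniqueness as before. This proves [AL, Theorem 4.5]. It also explains the "partial mixing" of [AL, Remark 4.10]: the stationary distribution does not depend on the $s_j$ because each $K_i$ preserves it separately.

**The single-species chains.** The case $T=1$ of our theorem is [AL, Theorems 3.2 and 3.3]. The chain of [AL, §2] records the first $m$ sites of this one.

Under $\pi$ the gaps are independent geometric variables. So, given the earlier sites, a site preceded by $k$ balls is empty with probability $z_k$ and occupied with probability $1-z_k$. The product of these probabilities over the first $m$ sites is the normalised stationary distribution of [AL, Theorems 2.2 and 2.5]. Its stationarity for $x_b=0$ follows by continuity.

Given $j$, the first $i+1$ sites after a step are determined by the first $i$ sites before it. Hence the first $m$ sites forget the initial state after $m$ steps, and are then exactly stationary. This is [AL, Theorem 2.6].

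**Label-dependent bumping.** Open problem 6.5 of [AL] asks whether the model can remain solvable when the non-bump probabilities depend on labels as well as relative positions. The theorem shows that it does, for arbitrary dependence on the label of the travelling ball.

**Forward juggling.** Open problem 6.3 of [AL] asks for a common generalisation of their finite multispecies chain and the forward multispecies chain of [ABCLN, §2.1]. The chain (5) with label-dependent $\alpha_{a,r}$ is one.

To see this, take the forward chain with parameters $0<y_1\le y_2\le\cdots$, read its words backwards, and reverse the order of the labels. Its rule becomes the following. The last ball always starts. A ball that starts to travel with $\ell$ smaller balls to its left bumps the $k$th of them from the left with probability $(y_{k+1}-y_k)/y_{\ell+1}$, and reaches the front with probability $y_1/y_{\ell+1}$.

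Equivalently, on meeting the $k$th smaller ball from the left, it passes with probability $y_k/y_{k+1}$. This is (5) with
$$
s_b=1,\qquad \alpha_{a,r}=\frac{y_{B_a-r+1}}{y_{B_a-r+2}}.
$$
A letter $a$ with code $c$ now contributes $y_{B_a-c+1}/y_{B_a+1}$ to $W$, and $B_a-c$ is the number of smaller letters to its left. So the weight
$$
\prod_{i=1}^b y_{\,1+\#\{k<i\,:\,\tau_k<\tau_i\}}
$$
is stationary. Undoing the two reversals gives the product formula of [ABCLN, §2.1], which was proved there by lumping an enriched chain.

## References

Statement numbers refer to the arXiv versions.

[ABCLN] A. Ayyer, J. Bouttier, S. Corteel, S. Linusson and F. Nunzi, *Bumping sequences and multispecies juggling*, arXiv:1504.02688.

[ABGS] A. Ayyer, S. Brauner, J. de Gier and A. Schilling, *$q$-deformations of the Tsetlin library*, arXiv:2601.21195.

[AL] A. Ayyer and S. Linusson, *Reverse juggling processes*, arXiv:1706.03956.

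[AW] S. Arfaee and B. Wong, *Cutoff for $q$-deformed classical card shuffles in the type A Iwahori–Hecke algebra*, arXiv:2609.13570.

[B] A. Bufetov, *Interacting particle systems and random walks on Hecke algebras*, arXiv:2003.02730.

[DR] P. Diaconis and A. Ram, *Analysis of systematic scan Metropolis algorithms using Iwahori–Hecke algebra techniques*, Michigan Math. J. 48 (2000), 157–190; arXiv:math/0401318.

[K] A. Knutson, *Randomly juggling backwards*, arXiv:1601.06391.
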